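\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}

\title{Spherical two-distance sets and the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n)$ be the largest number of unit vectors in ${\bf R}^n$ whose pairwise inner products take at most two values. Musin proved, using Delsarte's method and numerical computation, that $g(n)=n(n+1)/2$ for $6<n<22$ and $23<n<40$, and that $g(23)$ is $276$ or $277$.

We give a short self-contained proof by elementary linear algebra. It treats all dimensions at once, and so yields the theorem in the stronger form due to Glazyrin and Yu: $g(n)=n(n+1)/2$ whenever $n\ge7$ and $n+3$ is not an odd square. In particular, $g(23)=276$.
\end{abstract}

\section{Introduction}

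A {\it spherical two-distance set} with inner products $a,b<1$ is a set $S$ of unit vectors in ${\bf R}^n$ such that $\langle x,y\rangle\in\{a,b\}$ for all distinct $x,y\in S$. It is {\it equiangular} if $b=-a$. We write $g(n)$ for the maximum of $|S|$ over all $a$, $b$ and $S$.

The points $e_i+e_j$, $1\le i<j\le n+1$, of ${\bf R}^{n+1}$ have mutual distances $\sqrt2$ and $2$, and they lie in the intersection of a sphere with a hyperplane. Hence
$$
g(n)\ge \frac{n(n+1)}2\,.
$$
The general upper bound $n(n+3)/2$ is due to Delsarte, Goethals, and Seidel \cite{DGS}, and is attained for $n=2,6,22$.

Musin \cite{Mus} showed that the lower bound is exact for $6<n<40$, $n\ne22,23$, and that $g(23)\le277$. He used the polynomial method for $a+b\ge0$, and a numerical optimization of five Delsarte polynomials for $a+b<0$. With semidefinite programming, Barg and Yu \cite{BY} obtained $g(23)=276$ and settled further dimensions.

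Later work passes from $S$ to an equiangular set in ${\bf R}^{d}$, $d=n+1$; see \cite[Lemma 3.5]{Yu}, where this approach is credited to Glazyrin. The new inner products are $\pm1/m$, and $m$ is an odd integer if $S$ is large \cite{LRS,LeS}. For $d<m^2-2$ the classical relative bound \cite{LeS} suffices, so the difficulty lies in the range $d>m^2-2$. There are two known ways to handle it.

Glazyrin and Yu \cite{GY} change signs and project the equiangular set to obtain another two-distance set, which they estimate in two ways. For $d\le3m^2-16$ they use Gegenbauer polynomials of degrees $1$ and $3$. For larger $d$ they use a bound that combines Gegenbauer polynomials with eigenvalue multiplicities. This determines $g(n)$ for all $n\ge7$ such that $n+3$ is not an odd square.

Balla \cite{Bal} proved by matrix projection that the equiangular set has at most $\max\{\binom{m^2-1}{2},2d\}$ elements. Quoting this theorem, Djaljapayan, Liao, and Yu \cite[Lemma 6.2]{DLY} observed that more than $\binom d2$ equiangular lines in ${\bf R}^d$, $d\ge7$, force $m^2=d+2$. This leads to the same values of $g(n)$.

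Here we prove from first principles that
$$
g(n)=\frac{n(n+1)}2\,,\quad\mbox{if } n\ge7 \mbox{ and } n+3 \mbox{ is not an odd square.}
$$
The reduction to equiangular sets (Section 4) is the known one. What we simplify is the difficult range. A much weaker bound than Balla's is enough there, and it follows in a few lines from one of his inequalities and the traces of a single matrix and its square (Section 3). That inequality and Musin's bound for $a+b\ge0$ both come from the same identity (Section 2). Thus we need no Gegenbauer polynomials, sign changes, derived sets, or computer calculations, and the difficult range is not split into cases.

\section{Linearly dependent matrices}

On the space of real symmetric matrices we use the inner product $\langle A,B\rangle=\tr AB$. Note that $\langle A,yy^T\rangle=\langle Ay,y\rangle$.

Let $S=\{y_1,\ldots,y_N\}$ be a spherical two-distance set with inner products $a,b$. For all $i,j$ we have
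$$
\langle y_i,y_j\rangle^2=(1-a)(1-b)\,\delta_{ij}+(a+b)\langle y_i,y_j\rangle-ab.
$$
Let $c_1,\ldots,c_N$ be real numbers with $\sum c_i=0$. Multiplying by $c_ic_j$ and summing, we get
\begin{equation}\label{id}
\Bigl\|\sum_i c_i\,y_iy_i^T\Bigr\|^2=(1-a)(1-b)\sum_i c_i^2+(a+b)\Bigl\|\sum_i c_iy_i\Bigr\|^2 .
\end{equation}

This gives Musin's bound at once. The argument is of the same kind as Gerzon's for equiangular lines \cite{LeS}; see also \cite{NS}.

\begin{theorem}[\cite{Mus}]\label{sign}
If $S\subset{\bf R}^n$ and $N>n(n+1)/2$, then $a+b<0$.
\end{theorem}

\begin{proof}
The symmetric $n\times n$ matrices form a space of dimension $n(n+1)/2$, so there is a nontrivial relation $\sum c_i\,y_iy_i^T=0$. Taking the trace gives $\sum c_i=0$. In (\ref{id}) the left side is zero and the first term on the right is positive. Hence $a+b<0$.
\end{proof}

\section{The largest eigenvalue for equiangular sets}

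In this section $X=\{x_1,\ldots,x_N\}$ is an equiangular set in ${\bf R}^{n+1}$ with inner products $\pm1/m$, where $m\ge3$. Let
$$
F:=\sum_i x_ix_i^T,\qquad p:=\frac{m^2-1}2\,,\qquad \theta:=1+\frac{N-1}{m^2}=\frac{N+2p}{2p+1}\,.
$$
Then $\langle Fx,x\rangle=\theta$ for every $x\in X$, and
\begin{equation}\label{traces}
\tr F=N,\qquad \tr F^2=N\theta.
\end{equation}
Denote by $\lambda$ the largest eigenvalue of $F$. It is also an eigenvalue of the Gram matrix of $X$, so it does not exceed the absolute row sum of that matrix. Thus
\begin{equation}\label{range}
\theta\le\lambda\le1+\frac{N-1}{m}\,.
\end{equation}

The next theorem is Balla's inequality \cite[Theorem 2.1]{Bal}, summed over $X$. The idea of applying it to the largest eigenvalue is also his. We derive it from (\ref{id}).

\begin{theorem}[\cite{Bal}]\label{balla}
$\quad\lambda\,(N\theta-\lambda^2)\le p\,\theta\,(N-\lambda)$.
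\end{theorem}

\begin{proof}
Let $v$ be a unit vector with $Fv=\lambda v$. Fix $x\in X$ and put
$$
t=\langle v,x\rangle,\qquad u=v-\frac{\lambda t}{\theta}\,x,\qquad B=\frac{xu^T+ux^T}2\,.
$$
Then $\langle Fx,u\rangle=0$. In other words, the numbers
$$
c_i:=\langle B,x_ix_i^T\rangle=\langle x_i,x\rangle\langle x_i,u\rangle
$$
have sum zero. By the Cauchy--Schwarz inequality and (\ref{id}), applied to $X$,
$$
\Bigl(\sum_i c_i^2\Bigr)^2=\Bigl\langle B,\sum_i c_i\,x_ix_i^T\Bigr\rangle^2\le\|B\|^2\,\frac{2p}{m^2}\sum_i c_i^2 .
$$
The number $m^2\langle x_i,x\rangle^2$ equals $1$ for $x_i\ne x$ and $1+2p$ for $x_i=x$. Therefore
$$
\langle Fu,u\rangle+2p\,\langle u,x\rangle^2=m^2\sum_i c_i^2\le 2p\,\|B\|^2=p\,\bigl(\|u\|^2+\langle u,x\rangle^2\bigr).
$$
Since $\langle Fu,u\rangle=\langle Fv,u\rangle$, and $u$ and $v$ have the same component orthogonal to $x$, this says that
$$
\lambda-\frac{\lambda^2t^2}{\theta}=\langle Fu,u\rangle\le p\,\bigl(\|u\|^2-\langle u,x\rangle^2\bigr)=p\,(1-t^2).
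$$
Now sum over $x\in X$, using $\sum_x\langle v,x\rangle^2=\langle Fv,v\rangle=\lambda$, and multiply by $\theta$.
\end{proof}

The following bound covers the whole difficult range.

\begin{theorem}\label{key}
$\quad N\le p\cdot\max\{n,\,2p-1\}$.
\end{theorem}

\begin{proof}
Suppose that $N>pn$ and $N>p(2p-1)$. The second inequality is equivalent to $\theta>p$. Since $m\ge3$, it also gives $N>28$, and so by (\ref{range})
$$
2\lambda+\theta\le\frac{2(N+2)}3+\frac{N+8}9=\frac{7N+20}9<N.
$$

By (\ref{traces}), the remaining $n$ eigenvalues of $F$ have sum $N-\lambda$, and their squares have sum $N\theta-\lambda^2$. The Cauchy--Schwarz inequality and Theorem \ref{balla} give
$$
\lambda(N-\lambda)^2\le n\lambda(N\theta-\lambda^2)\le np\,\theta(N-\lambda).
$$
Hence
$$
\lambda(\lambda+\theta)<\lambda(N-\lambda)\le np\,\theta<N\theta.
$$
Using $\lambda\ge\theta$ and Theorem \ref{balla} once more, we reach a contradiction:
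\begin{align*}
0\le(\lambda-\theta)\bigl(N\theta-\lambda(\lambda+\theta)\bigr)
&=\lambda(N\theta-\lambda^2)-\theta^2(N-\lambda)\\
&\le(p-\theta)\,\theta\,(N-\lambda)<0. \qedhere
\end{align*}
\end{proof}

\section{Two-distance sets of maximal size}

\begin{theorem}\label{main}
If $n\ge7$ and $n+3$ is not the square of an odd integer, then
$$
g(n)=\frac{n(n+1)}2\,.
$$
In particular, this holds for $6<n<22$ and $22<n<46$, and $g(23)=276$.
\end{theorem}

\begin{proof}
The lower bound was given in Section 1. Let $n\ge7$, and let $S=\{y_1,\ldots,y_N\}$ be a spherical two-distance set in ${\bf R}^n$ with inner products $a\ge b$ and with $N>n(n+1)/2$. We show that $n+3$ is an odd square.

We begin with the integrality argument of \cite{LRS,LeS}. Let $G$ be the Gram matrix of $S$ and $J$ the all-ones matrix. The rank of $G-bJ$ is at most $n+1<N/2$. So $a>b$, since otherwise $G-bJ=(1-b)I$. We have
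$$
\frac{G-bJ}{a-b}=kI+A,\qquad k=\frac{1-b}{a-b}>1,
$$
where $A$ is a symmetric matrix of zeros and ones. Thus $-k$ is a root of multiplicity greater than $N/2$ of the characteristic polynomial of $A$, a monic integer polynomial of degree $N$. Conjugate roots have equal multiplicities, so $k$ is rational, and hence an integer. Therefore
$$
m:=2k-1=\frac{2-a-b}{a-b}
$$
is an odd integer, and $m\ge3$.

By Theorem \ref{sign}, the number $s=2/(2-a-b)$ lies in $(0,1)$. The unit vectors
$$
x_i=\bigl(\sqrt{s}\,y_i,\ \sqrt{1-s}\,\bigr)\in{\bf R}^{n+1}
$$
have inner products $1-s(1-a)=1/m$ and $1-s(1-b)=-1/m$, so Section 3 applies to them.

If $m^2\le n+2$, then $2p\le n+1$, and Theorem \ref{key} gives $N\le n(n+1)/2$.

If $m^2\ge n+4$, we use the relative bound, that is, the Cauchy--Schwarz inequality $(\tr F)^2\le(n+1)\tr F^2$. By (\ref{traces}) it gives
$$
N\le(n+1)\Bigl(1+\frac{N-1}{n+4}\Bigr),\quad\mbox{whence}\quad N\le\frac{(n+1)(n+3)}3\le\frac{n(n+1)}2\,.
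$$

Both conclusions contradict the choice of $S$. Thus $m^2=n+3$.
\end{proof}

\begin{remark}
Dimension $23$, where Delsarte's method stops at $277$, needs no special treatment. The critical value there is $m=5$, and Theorem \ref{key} reads $N\le12\cdot23=276$.
\end{remark}

\begin{remark}
The condition on $n+3$ cannot be dropped, since $g(22)=275$. Like \cite{GY}, our argument does not determine $g(n)$ for $n=46,78,118,\ldots$
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bal}
I. Balla, Equiangular lines via matrix projection, arXiv:2110.15842.

\bibitem{BY}
A. Barg and W.-H. Yu, New bounds for spherical two-distance sets, {\it Experimental Math.}, {\bf 22} (2013), 187--194.

\bibitem{DGS}
Ph. Delsarte, J. M. Goethals, and J. J. Seidel, Spherical codes and designs, {\it Geom. Dedicata}, {\bf 6} (1977), 363--388.

\bibitem{DLY}
V. Djaljapayan, Z.-Q. Liao, and W.-H. Yu, Completion of equiangular line systems near the Gerzon bound, arXiv:2612.24102.

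\bibitem{GY}
A. Glazyrin and W.-H. Yu, Upper bounds for $s$-distance sets and equiangular lines, {\it Adv. Math.}, {\bf 330} (2018), 810--833.

\bibitem{LRS}
D. G. Larman, C. A. Rogers, and J. J. Seidel, On two-distance sets in Euclidean space, {\it Bull. London Math. Soc.}, {\bf 9} (1977), 261--267.

\bibitem{LeS}
P. W. H. Lemmens and J. J. Seidel, Equiangular lines, {\it J. Algebra}, {\bf 24} (1973), 494--512.

\bibitem{Mus}
O. R. Musin, Spherical two-distance sets, {\it J. Combin. Theory, Ser. A}, {\bf 116} (2009), 988--995; arXiv:0801.3706.

\bibitem{NS}
H. Nozaki and M. Shinohara, On a generalization of distance sets, {\it J. Combin. Theory, Ser. A}, {\bf 117} (2010), 810--826.

\bibitem{Yu}
W.-H. Yu, New bounds for equiangular lines and spherical two-distance sets, {\it SIAM J. Discrete Math.}, {\bf 31} (2017), 908--917; arXiv:1609.01036.

\end{thebibliography}
\end{document}
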